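\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A root condition and the exact order of convergence for discovery of dynamics using ODE-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ODE-net learns a vector field by fitting the output of a Runge--Kutta solver to observed states. The published error bounds assume that the trained network is analytic and measure its loss at complex points. We remove both assumptions and determine what remains true. To each solver we attach a linear difference equation on Butcher's group of Runge--Kutta schemes. The solver is stable for discovery if and only if this equation has no nonzero bounded solution. In that case the formal inverse modified differential equation is realized by a unique Lipschitz vector field. Truncating the group defines an index $\kappa\in\{1,2,\dots,\infty\}$. For a solver of order $p$, data step $h$ and networks with $\nu$ bounded derivatives, the error is at most a constant times the sum of the real loss and $h^{\min(p,\kappa\nu)}$, and this exponent is optimal. With Lipschitz networks, the classical fourth-order method therefore has order two, and every solver made of two or more equal substeps has order one. Stable solvers, both explicit and symplectic, exist in every order.
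\end{abstract}

\section{Introduction}

An ODE-net identifies an unknown equation $\dot y=f(y)$ by placing a neural network $f_{net}$ inside a numerical solver and fitting the solver's output to data \cite{rico,chen}. The result depends on the solver \cite{ott}. This raises the two basic questions of numerical analysis, now for an inverse problem. For which solvers does a small loss determine the vector field? At what order does the learned field converge to $f$?

For linear multistep methods, Keller and Du \cite{keller} gave a stability theory based on the roots of a characteristic polynomial, and Du et al.\ \cite{du} derived error estimates from it. A Runge--Kutta solver is harder to treat, because the unknown field is evaluated at stage points that depend on that field. Zhu, Jin, Zhu and Tang \cite{zhu,zhuicml} approached it through the inverse modified differential equation (IMDE), a formal series that goes back to the modified integrators of \cite{chv}. For a method of order $p$ they proved
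\begin{equation}\label{eq:old}
|f_{net}-f|\le C(h^p+\Loss).
\end{equation}
Here $f$ and $f_{net}$ must be analytic and bounded on a fixed complex ball, and the loss $\Loss$ is a supremum over complex points, where no data exist. They name these requirements as a limitation, and conjecture that the real and complex settings do not differ essentially. The extension to unrolled implicit solvers \cite{zhuimp} has the same hypotheses. For multistep methods, \cite{zhulmm} uses a real loss but retains derivative bounds of analytic type. The studies \cite{terakawa,lu} of particular integrators rest on the linear test equation.

In this paper we answer both questions for every Runge--Kutta solver. The starting point is that each stage $Y_i$ is itself a Runge--Kutta scheme, hence an element of Butcher's group $G$ \cite{butcher}. The role of the characteristic polynomial is then taken by the element $\beta=\sum_ib_iY_i$ of the noncommutative group algebra of $G$. We prove the following.
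\begin{itemize}
\item A solver is stable for discovery if and only if $\beta$ is invertible in $\ell^1(G)$, and the optimal stability constant is $\norm{\beta^{-1}}_1$ (Theorem \ref{thm:equiv}).
\item For a stable solver the IMDE exists exactly, even if $f$ is only Lipschitz. It is Hamiltonian if $f$ is and the solver is symplectic (Theorems \ref{thm:exact} and \ref{thm:ham}).
\item For every solver, (\ref{eq:old}) holds with a real $L^q$ loss and networks with $\nu$ bounded derivatives, once $p$ is replaced by $\min(p,\kappa\nu)$. The index $\kappa$ depends only on the tableau, and the exponent is optimal (Theorem \ref{thm:order}). In particular $p$ derivatives can always replace analyticity, and for many solvers no fewer will do.
\item The index is computed for standard methods (Table \ref{tab}). Many of them are unstable, but stable solvers exist in every order (Theorems \ref{thm:index} and \ref{thm:all}).
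\end{itemize}

Section \ref{sec:pre} fixes notation and recalls the algebra. Section \ref{sec:stab} treats stability, Section \ref{sec:err} the error analysis, and Section \ref{sec:ex} particular solvers. Section \ref{sec:sum} is a summary. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

Vector fields are bounded Lipschitz maps $\R^N\to\R^N$, and $|\cdot|$ is the Euclidean norm. \emph{Smooth} means that all derivatives exist and are bounded. For an integer $\nu\ge0$ we write $\norm{g}_{(\nu)}=\max_{0\le j\le\nu}\norm{g^{(j)}}_\infty$ for the norm of $W^{\nu,\infty}$. The case $\nu=1$ is that of ReLU networks. The estimates of Section \ref{sec:err} are local, so a field given only near the data domain can be cut off to fit this setting.

\subsection{ODE-nets and inverse modified differential equations}

Let $\phi_{t,f}$ be the flow of $\dot y=f(y)$. The data are pairs $(x,\phi_{h,f}(x))$, and $h>0$ is the data step. The \emph{solver} is a Runge--Kutta method of order $p\ge1$,
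\begin{equation}\label{eq:rk}
y_i=x+h\sum_{j=1}^sa_{ij}g(y_j),\qquad \Phi_{h,g}(x)=x+h\sum_{i=1}^sb_ig(y_i).
\end{equation}
This includes $S$ substeps of length $h/S$, which together form one Runge--Kutta method. We always assume $h\norm{A}_\infty\Lip g\le1/2$, where $A=(a_{ij})$, so that the stage equations are a contraction. Put
\[
\Psi_h(g)=(\Phi_{h,g}-\id)/h .
\]
Training an ODE-net means making $\Phi_{h,f_{net}}-\phi_{h,f}$ small.

For smooth $f$ there are unique smooth fields $f_0=f,f_1,f_2,\dots$ such that the truncated IMDE $f_h^K=\sum_{k\le K}h^kf_k$ satisfies
\begin{equation}\label{eq:imde}
\norm{\Phi_{h,f_h^K}-\phi_{h,f}}_\infty=O(h^{K+2})
\end{equation}
for each $K$. Moreover $f_1=\dots=f_{p-1}=0$ \cite{chv,zhu}.

\subsection{The group of Runge--Kutta schemes}

We recall some facts from \cite{butcher} and \cite[Section III.1]{hlw}. A \emph{scheme} is any real tableau $Z=(A,b)$, consistent or not, and $Z_{h,g}$ is the map that it defines by (\ref{eq:rk}). For a rooted tree $\tau=[\tau_1,\dots,\tau_n]$ define a vector in $\R^s$ by the componentwise product $w(\tau)=\prod_lAw(\tau_l)$, with $w(\bullet)=(1,\dots,1)^T$. The \emph{elementary weights} of $Z$ are $\langle Z,\tau\rangle=b^Tw(\tau)$. For smooth $g$,
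\begin{equation}\label{eq:bseries}
Z_{h,g}(x)=x+\sum_{|\tau|\le k}\frac{h^{|\tau|}}{\sigma(\tau)}\langle Z,\tau\rangle F_g(\tau)(x)+O(h^{k+1}),
\end{equation}
where $F_g(\tau)$ are the elementary differentials and $\sigma(\tau)$ the symmetry factors. By the implicit function theorem and Taylor's formula, the remainder is $O(h^{k+1})$ in every norm $\norm{\cdot}_{(j)}$, with a constant controlled by finitely many derivatives of $g$.

The product $ZW$ is the scheme that applies first $Z$ and then $W$:
\[
(ZW)_{h,g}=W_{h,g}\circ Z_{h,g}.
\]
Identifying schemes with the same elementary weights gives a group $G$. Identifying those whose weights agree for $|\tau|\le k$ gives a quotient group $G_k$, with $G_0$ trivial. All these groups are regarded as discrete.

By Butcher's composition law, $\langle ZW,\tau\rangle-\langle Z,\tau\rangle-\langle W,\tau\rangle$ is a sum of products of weights of order less than $|\tau|$, and each product involves both $Z$ and $W$. Hence the kernel of $G_k\to G_{k-1}$ is central, and $G_k$ is nilpotent.

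\subsection{Group algebras}

For a group $\Lambda$, let $\ell^1(\Lambda)$ be the Banach algebra of sums $\alpha=\sum_Z\alpha(Z)Z$ with real coefficients and $\norm{\alpha}_1=\sum_Z|\alpha(Z)|<\infty$. The finite sums form the dense subalgebra $\R[\Lambda]$. The algebra $\ell^1(\Lambda)$ acts on bounded functions $u:\Lambda\to\R$ by
\[
(\alpha\cdot u)(W)=\sum_Z\alpha(Z)u(WZ).
\]
This action commutes with left translations of $u$. The next lemma and its proof are taken from Deninger and Schmidt \cite[Theorem 3.2]{ds}, who state it for integer coefficients.

\begin{lemma}\label{lem:ds}
An element $\alpha\in\R[\Lambda]$ is invertible in $\ell^1(\Lambda)$ if and only if $\alpha\cdot u=0$ has no nonzero bounded solution.
\end{lemma}
\begin{proof}
Necessity is clear. The bounded solutions are the functionals that annihilate the left ideal $\ell^1(\Lambda)\alpha$. If there is no nonzero one, this ideal is dense by the Hahn--Banach theorem. It then contains an invertible element, so $\alpha$ has a left inverse. By Kaplansky's theorem \cite[p.~122]{kap}, left inverses in $\ell^1(\Lambda)$ are two-sided.
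\end{proof}

\section{Stability for discovery}\label{sec:stab}

\subsection{The root condition}

\begin{definition}
The solver is \emph{stable for discovery} in dimension $N$ if there are $\eta,C_0>0$ such that
\begin{equation}\label{eq:stab}
\norm{g-\hat g}_\infty\le C_0\norm{\Psi_h(g)-\Psi_h(\hat g)}_\infty
\end{equation}
for all $h>0$ and all fields $g,\hat g$ on $\R^N$ with Lipschitz constants at most $\eta/h$.
\end{definition}

Some bound on $h\Lip g$ is already needed to solve implicit stage equations. No further regularity is imposed.

The $i$th stage of the solver is the scheme $Y_i=(A,(a_{i1},\dots,a_{is})^T)$, whose map is $x\mapsto y_i$. We call
\[
\beta=\sum_{i=1}^sb_iY_i\in\R[G]
\]
the \emph{characteristic element} of the solver, and use the same letter for its image in $\R[G_k]$.

\begin{definition}
The solver satisfies the \emph{root condition} in $\Lambda=G$ or $\Lambda=G_k$ if $u=0$ is the only bounded solution of
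\begin{equation}\label{eq:root}
\sum_{i=1}^sb_i\,u(WY_i)=0\qquad\text{for all }W\in\Lambda .
\end{equation}
Its \emph{index} $\kappa$ is the least $k$ for which the root condition fails in $G_k$, and $\kappa=\infty$ if there is no such $k$.
\end{definition}

Since $\sum b_i=1$, we have $\kappa\ge1$. Solutions on a quotient pull back, so the root condition in $G$ implies $\kappa=\infty$.

The name comes from multistep methods. There the evaluation points are iterates of one map, the group is $\mathbb Z$, and (\ref{eq:root}) is a linear recurrence. It has a nonzero bounded solution exactly when its characteristic polynomial has a root on the unit circle. This is the polynomial used in \cite{keller}, where the condition is one-sided because the recurrence is solved from initial values.

\begin{theorem}\label{thm:equiv}
For any solver the following are equivalent:
\begin{enumerate}
\item[(i)] the root condition holds in $G$;
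\item[(ii)] $\beta$ is invertible in $\ell^1(G)$;
\item[(iii)] the solver is stable for discovery in some dimension $N\ge1$;
\item[(iv)] it is stable for discovery in every dimension, with $\eta$ and $C_0$ independent of $N$.
\end{enumerate}
When they hold, the infimum of the admissible constants $C_0$ equals $\norm{\beta^{-1}}_1$ in every dimension.
\end{theorem}
\begin{proof}
See Appendix \ref{app:equiv}.
\end{proof}

From now on such a solver is simply called \emph{stable}.

\subsection{Exact inverse modified differential equations}

For a stable solver the IMDE series is the asymptotic expansion of an actual vector field, which fits the data exactly.

\begin{theorem}\label{thm:exact}
Let the solver be stable. There are $\eta_0,\eta,C>0$, depending only on the solver, with the following property. If $h\Lip f\le\eta_0$, there is exactly one field $f_h^*$ with $h\Lip f_h^*\le\eta$ and
\[
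\Phi_{h,f_h^*}=\phi_{h,f}.
\]
It satisfies $\norm{f_h^*}_\infty\le C\norm f_\infty$ and $\Lip f_h^*\le C\Lip f$. Every $f_{net}$ with $h\Lip f_{net}\le\eta$ obeys
\[
\norm{f_{net}-f_h^*}_\infty\le Ch^{-1}\norm{\Phi_{h,f_{net}}-\phi_{h,f}}_\infty .
\]
If $f$ is smooth, then $\norm{f_h^*-f_h^K}_\infty=O(h^{K+1})$ for every $K$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:exact}.
\end{proof}

\subsection{Learning Hamiltonian systems}

Let $J$ be the standard symplectic matrix. We call the solver \emph{symplectic} if $b_ia_{ij}+b_ja_{ji}=b_ib_j$ for all $i,j$. Each term of the IMDE of a Hamiltonian system is then Hamiltonian \cite{chv,zhu}. For the implicit midpoint rule a generating function provides an exact Hamiltonian, as used in \cite{david}. Stability gives the same conclusion in general.

\begin{theorem}\label{thm:ham}
Let the solver be stable and symplectic, and let $f=J^{-1}\nabla H$ be smooth. If $h\Lip f$ is below a threshold depending only on the solver, then $f_h^*=J^{-1}\nabla H_h^*$ for a function $H_h^*$ on $\R^N$.
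\end{theorem}
\begin{proof}
See Appendix \ref{app:exact}.
\end{proof}

\subsection{Discussion on uniqueness}

Two examples show how instability appears. First let $f=(1,0)$ and $g=(1,h^\nu\sin(2\pi x_1/h))$, a rescaling of an example in \cite{zhu}. If the solver takes $S\ge2$ equal substeps, their contributions to the second component cancel. Thus $\Phi_{h,g}=\phi_{h,f}$, although $g-f$ has size $h^\nu$ and $\norm g_{(\nu)}$ stays bounded as $h\to0$.

One step of the classical fourth-order method (RK4) detects every such oscillation along the flow. It can still miss a finer oscillation across the flow. On a bounded part of $\R^3$ let
\[
f=(1,x_1,0),\qquad g=(1,x_1,h^{2\nu}\cos\vartheta),\qquad \vartheta=\frac{16\pi}{3h^2}\Big(x_2-\frac{x_1^2}2\Big).
\]
At the four stages the phase takes the values $\vartheta$, $\vartheta-2\pi/3$, $\vartheta+2\pi/3$ and $\vartheta$. Since
\[
\cos\vartheta+2\cos(\vartheta-2\pi/3)+2\cos(\vartheta+2\pi/3)+\cos\vartheta=0,
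\]
we again have $\Phi_{h,g}=\phi_{h,f}$, with $\nu$ derivatives of $g$ bounded uniformly in $h$. The phase is constant along the exact flow of $g$, so the learned trajectories drift by $th^{2\nu}\cos\vartheta$. For $\nu=1$ the loss is zero and the error is of order $h^2$ rather than $h^4$.

The wavelengths $h$ and $h^2$ in these examples correspond to $\kappa=1$ and $\kappa=2$.

\section{Error analysis without analyticity}\label{sec:err}

Fix a nonempty bounded open set $\K\subset\R^N$, a number $r>0$ and an exponent $1\le q\le\infty$. Let $\X\subset\R^N$ be the real $r$-neighbourhood of $\K$, and define the loss
\[
\Loss(g)=h^{-1}\norm{\Phi_{h,g}-\phi_{h,f}}_{L^q(\X)} .
\]

We call $f$ \emph{nondegenerate to order $k$} if there is $x_0\in\K$ such that, for each $j\le k$, the vectors $F_f(\tau)(x_0)$ with $|\tau|=j$ are linearly independent. For $k=1$ this says $f\not\equiv0$ on $\K$, and for $k=2$ it says $f'f\not\equiv0$ on $\K$. For every $k$ such fields exist in large enough dimension, by the independence of elementary differentials that underlies the classical order conditions \cite{hlw}.

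The following is our main error estimate.

\begin{theorem}\label{thm:order}
Let the solver have order $p$ and index $\kappa$. Let $f$ be smooth, $\nu\ge1$ an integer and $m>\norm f_{(\nu)}$.

(a) For each $K\ge0$ there are $C,h_0>0$ such that, for $0<h<h_0$ and every $f_{net}$ with $\norm{f_{net}}_{(\nu)}\le m$,
\begin{align}
\norm{f_{net}-f_h^K}_{L^q(\K)}&\le C\big(h^{\min(K+1,\kappa\nu)}+\Loss(f_{net})\big),\label{eq:up1}\\
\norm{f_{net}-f}_{L^q(\K)}&\le C\big(h^{\min(p,\kappa\nu)}+\Loss(f_{net})\big).\label{eq:up2}
\end{align}

(b) Suppose that $\kappa<\infty$ and that $f$ is nondegenerate to order $\kappa$. For each $\varepsilon>0$ there is $c>0$ such that, for all small $h$, there are smooth fields $g_1,g_2$ with $\norm{g_i}_{(\nu)}<m$ and
\[
\norm{g_1-g_2}_{L^q(\K)}\ge ch^{\kappa\nu},\qquad \Loss(g_1)+\Loss(g_2)\le\varepsilon\norm{g_1-g_2}_{L^q(\K)} .
\]
\end{theorem}
\begin{proof}
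See Appendix \ref{app:order}.
\end{proof}

Part (b) excludes a better exponent for any approximation target. Suppose that some fields $t_h$ satisfy $\norm{g-t_h}_{L^q(\K)}\le C(h^a+\Loss(g))$ for all $g$ with $\norm g_{(\nu)}\le m$. Applying this to $g_1$ and $g_2$, with $\varepsilon=1/(2C)$, gives $ch^{\kappa\nu}\le4Ch^a$, so $a\le\kappa\nu$. Also, if $f_p\not\equiv0$ on $\K$, then $f_h^p$ has loss $O(h^{p+1})$ and distance of order $h^p$ from $f$. Hence \emph{the order of convergence for discovery is exactly $\min(p,\kappa\nu)$}.

The obstruction is present in actual network classes. On a neighbourhood of $\overline\X$, the fields $g_i$ can be approximated arbitrarily well in $W^{\nu,\infty}$ by tanh networks \cite{hornik}. For $\nu=1$ they can also be approximated by piecewise linear interpolants, which are ReLU networks.

For stable solvers the Lipschitz constant of the network may even grow like $1/h$.

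\begin{theorem}\label{thm:local}
Let the solver be stable and $m>0$. There are $\eta_1,c,C>0$ such that
\[
\norm{f_{net}-f_h^*}_{L^q(\K)}\le C\big(\Loss(f_{net})+\exp(-c/h)\big)
\]
whenever $f$ and $f_{net}$ are bounded by $m$ and have Lipschitz constants at most $\eta_1/h$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:order}.
\end{proof}

The exponential term comes only from the absence of data outside $\X$.

Since the loss is now real, it can be estimated from samples. Let $x_1,\dots,x_I$ be drawn independently from a density on $\X$ with a positive lower bound. The normalized training error is
\[
\mathcal E(g)=\frac1{Ih^2}\sum_{i=1}^I|\Phi_{h,g}(x_i)-\phi_{h,f}(x_i)|^2 .
\]

\begin{corollary}
In the setting of Theorem \ref{thm:order}, let $\Gamma$ be a class of fields with $\norm g_{(\nu)}\le m$, and let $\Gamma_\varepsilon\subset\Gamma$ be a finite $\varepsilon$-net for $\norm\cdot_\infty$. For each small $h$, with probability at least $1-\delta$, every $f_{net}\in\Gamma$ satisfies
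\[
\norm{f_{net}-f}_{L^2(\K)}^2\le C\Big(h^{2\min(p,\kappa\nu)}+\mathcal E(f_{net})+\varepsilon^2+\frac{\log(|\Gamma_\varepsilon|/\delta)}I\Big),
\]
where $C$ does not depend on $h,I,\varepsilon,\delta$ or $\Gamma$.
\end{corollary}
\begin{proof}
For fixed $g$, $\mathcal E(g)$ is an average of independent variables in $[0,M]$, where $M=m^2(1+\norm b_1)^2$. Let $\mu(g)$ be its mean. Chernoff's bound gives $\Pr(\mathcal E(g)\le\mu(g)/2)\le\exp(-I\mu(g)/(8M))$. So with probability at least $1-\delta$, all $g\in\Gamma_\varepsilon$ satisfy
\[
\mu(g)\le2\mathcal E(g)+8M\log(|\Gamma_\varepsilon|/\delta)/I .
\]
By Lemma \ref{lem:lin} below, $\Psi_h$ is Lipschitz on $\Gamma$ for $\norm\cdot_\infty$. Passing to the nearest net point therefore changes $\sqrt\mu$ and $\sqrt{\mathcal E}$ by $O(\varepsilon)$. Finally $\Loss^2\le C\mu$ for $q=2$, and (\ref{eq:up2}) applies.
\end{proof}

\section{Results for particular solvers}\label{sec:ex}

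\subsection{Computing the index}

Put $c_i=\sum_ja_{ij}$, $d_i=\sum_ja_{ij}c_j-c_i^2/2$, and
\[
\hat\beta(\xi,\zeta)=\sum_{j=1}^sb_j\exp\big(\iu(c_j\xi+d_j\zeta)\big),\qquad \xi,\zeta\in\R .
\]
A weight $b_j$ is \emph{dominant} if $|b_j|>\sum_{i\ne j}|b_i|$.

\begin{theorem}\label{thm:index}
\begin{enumerate}
\item[(a)] A solver with a dominant weight $b_j$ is stable, and $\norm{\beta^{-1}}_1\le(|b_j|-\sum_{i\ne j}|b_i|)^{-1}$.
\item[(b)] $\kappa>1$ if and only if $\inf_\xi|\hat\beta(\xi,0)|>0$. Likewise, $\kappa>2$ if and only if $\inf_{\xi,\zeta}|\hat\beta(\xi,\zeta)|>0$.
\item[(c)] If $c_2-c_1,\dots,c_s-c_1$ are linearly independent over $\mathbb Q$, then either a weight is dominant or $\kappa=1$.
\item[(d)] A solver made of $S\ge2$ equal substeps of one method has $\kappa=1$. So does every Gauss method with $s\ge2$ stages.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:index}.
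\end{proof}

\begin{table}[htbp]
\centering
\caption{Order of convergence for discovery}\label{tab}
\begin{tabular}{lccccc}
\toprule
Solver & $p$ & Stable & $\kappa$ & Order for $\nu=1$ & Least $\nu$ giving order $p$\\
\midrule
Euler, explicit or implicit & 1 & yes & $\infty$ & 1 & 1\\
Midpoint, explicit or implicit & 2 & yes & $\infty$ & 2 & 1\\
Trapezoidal, explicit or implicit & 2 & no & 1 & 1 & 2\\
Kutta's third-order method & 3 & yes & $\infty$ & 3 & 1\\
Bogacki--Shampine & 3 & no & 2 & 2 & 2\\
Classical RK4 & 4 & no & 2 & 2 & 2\\
$3/8$ rule & 4 & no & 1 & 1 & 4\\
Method (\ref{eq:england}) & 4 & yes & $\infty$ & 4 & 1\\
Radau IIA, three stages & 5 & yes & $\infty$ & 5 & 1\\
Gauss, $s\ge2$ stages & $2s$ & no & 1 & 1 & $2s$\\
Any method, $S\ge2$ equal substeps & $p$ & no & 1 & 1 & $p$\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab} lists the consequences. Every stable entry has a dominant weight. It is $1$ for the Euler and midpoint methods, $2/3$ for Kutta's method and for (\ref{eq:england}), and $(16+\sqrt6)/36>1/2$ for Radau IIA, whose weights are positive. The last two rows are part (d). The other entries follow from part (b), as we now check.

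For the trapezoidal rules $\hat\beta(\xi,0)=(1+\exp(\iu\xi))/2$, and for the $3/8$ rule $\hat\beta(\xi,0)=(1+\exp(\iu\xi/3))^3/8$. Both have real zeros.

For RK4 we have $d=(0,-\frac18,\frac18,0)$ and
\[
\hat\beta(\xi,\zeta)=\tfrac13\exp(\iu\xi/2)\big(\cos(\xi/2)+2\cos(\zeta/8)\big).
\]
This has modulus at least $1/3$ when $\zeta=0$, and it vanishes at $(0,16\pi/3)$.

For Bogacki--Shampine, $b=(2,3,4)/9$, $c=(0,\frac12,\frac34)$ and $d=(0,-\frac18,\frac3{32})$. The last two phases can be chosen freely, and $2,3,4$ are the sides of a triangle, so $\kappa\le2$. With $z=\exp(\iu\xi/4)$ we have $9\hat\beta(\xi,0)=2+3z^2+4z^3$. A zero would require $|3+4z|=2$ and $|2+3z^2|=4$, that is, $\operatorname{Re}z=-7/8$ and $\operatorname{Re}z^2=1/4$. These are incompatible on the unit circle, so $\kappa=2$.

\subsection{Stable solvers of every order}

The order reduction of RK4 can be avoided with the same number of stages. The known fourth-order method \cite{england}
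\begin{equation}\label{eq:england}
A=\begin{pmatrix}0&0&0&0\\ 1/2&0&0&0\\ 1/4&1/4&0&0\\ 0&-1&2&0\end{pmatrix},\qquad b=\big(\tfrac16,0,\tfrac23,\tfrac16\big)^T,
\end{equation}
has $\norm{\beta^{-1}}_1\le3$. More generally, stability imposes no order barrier.

\begin{theorem}\label{thm:all}
For every $p$ and $\varepsilon>0$ there are an explicit solver and a symplectic solver, each of order at least $p$ and stable with $\norm{\beta^{-1}}_1\le1+\varepsilon$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:index}.
\end{proof}

These solvers place nodes beyond the end of the data step. Nodes outside $[0,1]$ cannot be avoided if the constants are to stay bounded as $p$ grows. Indeed, let a stable solver have all $c_i\in[0,1]$. The function $\exp(2\pi\iu t)$ has integral zero over $[0,1]$, and there it is within $\pi^p/p!$ of its Taylor polynomial of degree $p-1$ at $1/2$. Hence $|\hat\beta(2\pi,0)|\le(1+\norm b_1)\pi^p/p!$. Since $\hat\beta(2\pi,0)$ is the value at $\beta$ of a multiplicative functional on $\ell^1(G)$,
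\[
(1+\norm b_1)\norm{\beta^{-1}}_1\ge p!/\pi^p .
\]

\section{Summary}\label{sec:sum}

The characteristic element $\beta$ decides how well an ODE-net can identify a vector field. Its invertibility in $\ell^1(G)$ is equivalent to stability and yields an exact IMDE. The first truncation $G_\kappa$ in which invertibility fails fixes the order $\min(p,\kappa\nu)$. For the estimate (\ref{eq:old}), this confirms the conjecture of \cite{zhu} that a real loss suffices, and it shows exactly how many derivatives must replace analyticity.

The results concern all networks with small loss. They do not say which network an optimizer selects, and a bias towards smooth fits may hide the order reduction in a particular experiment. We have assumed a fixed tableau and data that fill an open set, so adaptive solvers and single trajectories are not covered. We have also not decided whether $\kappa=\infty$ implies stability.

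\appendices

\section{Properties of Runge--Kutta schemes}

Part (b) of the first lemma is due to Butcher \cite{butcher}. We include a proof to show that the threshold is uniform.

\begin{lemma}\label{lem:maps}
For a finite set of schemes there are $\eta,C>0$ such that, for all $Z,W$ in the set, all $N$, and $h\Lip g\le\eta$:
\begin{enumerate}
\item[(a)] $\norm{Z_{h,g}-\id}_\infty\le Ch\norm g_\infty$ and $\Lip(Z_{h,g}-\id)\le Ch\Lip g\le1/2$. In particular $Z_{h,g}$ is a bi-Lipschitz bijection of $\R^N$.
\item[(b)] If $Z=W$ in $G$, then $Z_{h,g}=W_{h,g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The stage equations show that each stage value is a $2$-Lipschitz function of $x$. This gives (a).

For (b), pass to a direct sum so that $Z$ and $W$ share the matrix $A$. The span $V$ of the vectors $w(\tau)$ contains the constants and is closed under componentwise products and under $A$. A unital subalgebra of $\R^s$ consists of all vectors that are constant on the blocks of some partition. Hence the fixed-point iteration for the stages, started at $y_i=x$, stays in $V\otimes\R^N$, and in the limit $(g(y_i))_i\in V\otimes\R^N$. The difference of the two weight vectors is orthogonal to $V$, so the outputs agree.
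\end{proof}

For $\alpha\in\R[G]$, fix a scheme for each element of its support and define an operator on functions $e$ on $\R^N$ by
\[
\alpha_{h,g}e=\sum_Z\alpha(Z)\,e\circ Z_{h,g}.
\]
Its norm on bounded functions is at most $\norm\alpha_1$, and $\Psi_h(g)=\beta_{h,g}g$. By Lemma \ref{lem:maps}(b),
\[
(\alpha\alpha')_{h,g}=\alpha_{h,g}\alpha'_{h,g}
\]
once $h\Lip g$ is below a threshold depending only on the schemes involved. Each argument below uses finitely many schemes, and we take the threshold small enough for all of them.

\begin{lemma}\label{lem:lin}
Let $\Lip g,\Lip\hat g\le L$ with $hL\norm A_\infty\le1/2$, and put $e=g-\hat g$. Then, pointwise and with $C$ depending only on the solver,
\begin{align}
|(Y_i)_{h,g}-(Y_i)_{h,\hat g}|&\le Ch\sum_j|e\circ(Y_j)_{h,\hat g}|,\label{eq:stagediff}\\
|\Psi_h(g)-\Psi_h(\hat g)-\beta_{h,\hat g}e|&\le ChL\sum_j|e\circ(Y_j)_{h,\hat g}|.\label{eq:lin}
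\end{align}
\end{lemma}
\begin{proof}
Let $y_i,\hat y_i$ be the stage values for $g,\hat g$. Then
\[
y_i-\hat y_i=h\sum_ja_{ij}\big(g(y_j)-g(\hat y_j)\big)+h\sum_ja_{ij}e(\hat y_j).
\]
The first sum is at most $\frac12\max_j|y_j-\hat y_j|$ in norm, which gives (\ref{eq:stagediff}). The left side of (\ref{eq:lin}) equals $|\sum_ib_i(g(y_i)-g(\hat y_i))|$, so (\ref{eq:lin}) follows.
\end{proof}

The next lemma shows that distinct elements of $G$ can be separated in any dimension. It is related to the lemma of Hundsdorfer and Spijker on irreducible methods \cite{hs}.

\begin{lemma}\label{lem:sep}
Let $\Sigma\subset G$ be finite, $N\ge1$ and $\eta'>0$. There is a smooth $g$ on $\R^N$ with $\Lip g<\eta'$ such that the points $Z_{1,g}(0)$, $Z\in\Sigma$, are distinct.
\end{lemma}
\begin{proof}
Append to each scheme its output as a further stage, and take the direct sum. This gives one $n\times n$ matrix $A$ whose stages include all elements of $\Sigma$. We may decrease $\eta'$ so that $\eta'\norm A_\infty\le1/2$.

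Among smooth $g$ with $\Lip g<\eta'$, choose one that maximizes the number of distinct stage values $y_1,\dots,y_n$ at $x=0$, $h=1$. Let
\[
V=\{v\in\R^n:\ v_i=v_j\text{ whenever }y_i=y_j\}.
\]
For smooth $e$ let $y(t)$ be the stage values of $g+te$, and put $k_i(t)=(g+te)(y_i(t))$. For small $t$ distinct values remain distinct, so by maximality equal values remain equal. Thus $y(t)$ and $k(t)$ lie in $V\otimes\R^N$. Differentiation at $t=0$ gives
\[
\dot y=A\dot k,\qquad \dot k=(\mathrm{Id}-DA)^{-1}(e(y_i))_i,\qquad D=\operatorname{diag}(g'(y_i)).
\]
As $e$ varies, $(e(y_i))_i$ fills $V\otimes\R^N$. By counting dimensions, so does $\dot k$. Therefore $AV\subset V$.

Since $V$ is also a unital algebra, it contains every $Aw(\tau)$. The $i$th entry of $Aw(\tau)$ is the elementary weight of the $i$th stage. Hence stages with equal values are equal in $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:equiv}}\label{app:equiv}

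Lemma \ref{lem:ds} gives (i)$\Leftrightarrow$(ii), and (iv)$\Rightarrow$(iii) is trivial.

\subsection{Sufficiency}

Assume (ii) and let $0<\varepsilon<1$. A finite truncation $\gamma$ of $\beta^{-1}$ satisfies $\norm\gamma_1\le\norm{\beta^{-1}}_1$ and $\norm{1-\gamma\beta}_1\le\varepsilon$. For $e=g-\hat g$ and small $\eta$, write $e=\gamma_{h,\hat g}\beta_{h,\hat g}e+(1-\gamma\beta)_{h,\hat g}e$. By (\ref{eq:lin}),
\[
\norm e_\infty\le\norm{\beta^{-1}}_1\big(\norm{\Psi_h(g)-\Psi_h(\hat g)}_\infty+C\eta\norm e_\infty\big)+\varepsilon\norm e_\infty .
\]
Taking first $\varepsilon$ and then $\eta$ small proves (iv) with any $C_0>\norm{\beta^{-1}}_1$.

\subsection{Necessity}

Assume (\ref{eq:stab}) in dimension $N$. We claim that every bounded $u:G\to\R$ satisfies
\begin{equation}\label{eq:claim}
|u(1)|\le C_0\norm{\beta\cdot u}_\infty .
\end{equation}
Applied to all left translates of a solution of (\ref{eq:root}), this gives (i). Applied to $u=\beta^{-1}\cdot\operatorname{sign}(\beta^{-1})$, for which $u(1)=\norm{\beta^{-1}}_1$ and $\norm{\beta\cdot u}_\infty=1$, it then gives $C_0\ge\norm{\beta^{-1}}_1$. So only (\ref{eq:claim}) remains to be proved.

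Let $\Lambda$ be the subgroup generated by the stages, and let $|W|$ be the word length in the generators $Y_i^{\pm1}$. Set $v(W)=u(W)\max(1-|W|/n,0)$ on $\Lambda$ and $v=0$ elsewhere. Then $v$ has finite support, $v(1)=u(1)$, and
\[
\norm{\beta\cdot v}_\infty\le\norm{\beta\cdot u}_\infty+\norm b_1\norm u_\infty/n .
\]
Let $\Sigma$ be the union of $\supp v$ and the sets $(\supp v)Y_i^{-1}$. For small $\eta'<\eta$ take $\hat g$ from Lemma \ref{lem:sep}, and abbreviate $Z_{1,\hat g}$ to $Z$. Choose a smooth field $\chi$ with $\norm\chi_\infty=1$, supported so close to $0$ that the sets $Z(\supp\chi)$, $Z\in\Sigma$, are disjoint. Define
\[
e=\sum_{Z\in\Sigma}v(Z)\,\chi\circ Z^{-1}.
\]
If $Z=WY_i$ in $G$, then $Z^{-1}\circ Y_i=W^{-1}$ as maps. Consequently
\begin{equation}\label{eq:transfer}
\beta_{1,\hat g}e=\sum_{W\in\Sigma}(\beta\cdot v)(W)\,\chi\circ W^{-1}.
\end{equation}
The supports are disjoint, so $\norm e_\infty=\norm v_\infty$ and $\norm{\beta_{1,\hat g}e}_\infty=\norm{\beta\cdot v}_\infty$.

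For small $\theta>0$ the field $g=\hat g+\theta e$ has $\Lip g<\eta'$. Apply (\ref{eq:stab}) and (\ref{eq:lin}) with $h=1$, and divide by $\theta$:
\[
|u(1)|\le\norm v_\infty\le C_0\big(\norm{\beta\cdot v}_\infty+C\eta'\norm v_\infty\big).
\]
Letting $\eta'\to0$ and then $n\to\infty$ gives (\ref{eq:claim}). \qed

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:ham}}\label{app:exact}

Choose $\gamma\in\R[G]$ such that $\rho=1-\gamma\beta$ and $\rho'=1-\beta\gamma$ both have norm at most $1/4$. For $h\Lip g$ small, every bounded $e$ satisfies
\begin{equation}\label{eq:below}
\norm e_\infty\le\tfrac43\norm\gamma_1\norm{\beta_{h,g}e}_\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $\psi=(\phi_{h,f}-\id)/h$. For $h\Lip f\le1$ we have $\norm\psi_\infty\le\norm f_\infty$ and $\Lip\psi\le2\Lip f$. We must solve $\beta_{h,g}g=\psi$. Let $C_1=4\norm\gamma_1$ and
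\[
\mathcal F=\{g:\ \norm g_\infty\le C_1\norm\psi_\infty,\ \Lip g\le C_1\Lip\psi\}.
\]
This set is complete for $\norm\cdot_\infty$, and $h\Lip g\le2C_1\eta_0$ on it.

For $g\in\mathcal F$ and small $\eta_0$, all the maps involved are $2$-Lipschitz by Lemma \ref{lem:maps}. So $\rho'_{h,g}$ multiplies sup norms by at most $1/4$ and Lipschitz constants by at most $1/2$. Therefore
\[
T(g)=\gamma_{h,g}\sum_{n\ge0}(\rho'_{h,g})^n\psi
\]
belongs to $\mathcal F$ and satisfies $\beta_{h,g}T(g)=\psi$. For $g,\hat g\in\mathcal F$ it follows that
\[
\beta_{h,g}\big(T(g)-T(\hat g)\big)=(\beta_{h,\hat g}-\beta_{h,g})T(\hat g).
\]
By (\ref{eq:below}) and (\ref{eq:stagediff}), $\norm{T(g)-T(\hat g)}_\infty\le Ch\Lip f\,\norm{g-\hat g}_\infty$. Thus $T$ is a contraction for small $\eta_0$, and its fixed point is $f_h^*$.

Take $\eta$ from Theorem \ref{thm:equiv}(iv) and $\eta_0\le\eta/(2C_1)$. Uniqueness and the bound for $f_{net}$ follow from (\ref{eq:stab}). Taking $f_{net}=f_h^K$ and using (\ref{eq:imde}) gives the last assertion.
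\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
Let $g=f_h^*$, and write $Y_i$ and $\Phi$ for its stage maps and solver map. Bi-Lipschitz maps preserve null sets. Hence the chain rule for $g\circ Y_i$ holds almost everywhere, and (\ref{eq:below}) holds for essentially bounded functions.

Put $M_i=g'(Y_i)Y_i'$ and $\Omega=g'^TJ+Jg'$. Then $\Phi'=\mathrm{Id}+h\sum_ib_iM_i$ and $\mathrm{Id}=Y_i'-h\sum_ja_{ij}M_j$. The usual computation for symplectic methods \cite[Sections IV.2 and VI.4]{hlw} gives
\[
\Phi'^TJ\Phi'-J=h\sum_ib_iY_i'^T\Omega(Y_i)Y_i'+h^2\sum_{i,j}(b_ib_j-b_ia_{ij}-b_ja_{ji})M_i^TJM_j .
\]
The last sum vanishes by assumption, and the left side vanishes because $\Phi=\phi_{h,f}$ is symplectic. Since $Y_i'=\mathrm{Id}+O(h\Lip f)$, we obtain
\[
\norm{\beta_{h,g}\Omega}_\infty\le Ch\Lip f\,\norm\Omega_\infty .
\]
For small $h\Lip f$, (\ref{eq:below}) forces $\Omega=0$. So the Lipschitz field $Jg$ has a symmetric Jacobian almost everywhere, and it is a gradient on $\R^N$.
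\end{proof}

\section{Proofs of Theorems \ref{thm:order} and \ref{thm:local}}\label{app:order}

\subsection{An approximate inverse}

Let $\mathcal I_k$ be the kernel of $\R[G]\to\R[G_{k-1}]$. It is a two-sided ideal, spanned by the differences $Z-W$ with $Z=W$ in $G_{k-1}$. Let $\mathcal I_k^\nu$ be the span of the products of $\nu$ of its elements.

\begin{lemma}\label{lem:param}
For integers $1\le k\le\kappa$ and $\nu\ge1$ there are $\gamma,\rho\in\R[G]$ and $\omega\in\mathcal I_k^\nu$ with
\begin{equation}\label{eq:param}
1=\gamma\beta+\rho+\omega,\qquad\norm\rho_1\le1/4 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ds}, $\beta$ is invertible in $\ell^1(G_{k-1})$. Truncating its inverse gives $\gamma_0,\rho_0\in\R[G_{k-1}]$ with $1-\gamma_0\beta=\rho_0$ and $\norm{\rho_0}_1\le1/2$. Lift both to $\R[G]$ by choosing one preimage of each group element. This preserves their norms, and $1-\gamma_0\beta=\rho_0+\omega_0$ with $\omega_0\in\mathcal I_k$. For every $n$,
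\[
(\rho_0+\omega_0)^n=1-\gamma\beta,\qquad\gamma=\sum_{j<n}(1-\gamma_0\beta)^j\gamma_0 .
\]
Expand the left side into words in $\rho_0$ and $\omega_0$. The words with at least $\nu$ letters $\omega_0$ lie in $\mathcal I_k^\nu$, and we call their sum $\omega$. The sum $\rho$ of the other words satisfies
\[
\norm\rho_1\le\sum_{j<\nu}\binom nj\norm{\omega_0}_1^j\,2^{j-n},
\]
which tends to zero as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $f$ be smooth, $\hat g=f_h^K$ and $\omega\in\mathcal I_k^\nu$. For small $h$ and all $e\in W^{\nu,\infty}$,
\[
\norm{\omega_{h,\hat g}e}_\infty\le Ch^{k\nu}\norm e_{(\nu)} .
\]
\end{lemma}
\begin{proof}
By mollification we may assume that $e$ is smooth. Abbreviate $Z_{h,\hat g}$ to $Z$. If $Z=W$ in $G_{k-1}$, then (\ref{eq:bseries}) gives $\norm{Z-W}_{(j)}=O(h^k)$ for every $j$. Differentiating
\[
e\circ Z-e\circ W=\int_0^1e'\big(W+t(Z-W)\big)(Z-W)\,dt
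\]
gives $\norm{e\circ Z-e\circ W}_{(j-1)}\le Ch^k\norm e_{(j)}$ for $j\ge1$. Thus each element of $\mathcal I_k$ gains a factor $h^k$ at the cost of one derivative. Apply this $\nu$ times.
\end{proof}

\subsection{Error estimation}

The iteration over nested neighbourhoods in the next proof follows \cite[Lemma 3]{zhu}.

\begin{lemma}\label{lem:local}
Suppose that (\ref{eq:param}) holds for some $\gamma,\rho,\omega\in\R[G]$, and let $m>0$. There are $\eta,c,C>0$ with the following property. If $g,\hat g$ are bounded by $m$ and have Lipschitz constants at most $\eta/h$, then $e=g-\hat g$ and $R=\Psi_h(g)-\Psi_h(\hat g)$ satisfy
\[
\norm e_{L^q(\K)}\le C\big(\norm R_{L^q(\X)}+\norm{\omega_{h,\hat g}e}_\infty+\exp(-c/h)\big).
\]
\end{lemma}
\begin{proof}
Write $|\alpha|=\sum_Z|\alpha(Z)|Z$. Apply (\ref{eq:param}) to $e$ and use (\ref{eq:lin}). Pointwise,
\[
|e|\le|\gamma|_{h,\hat g}|R|+\lambda_{h,\hat g}|e|+|\omega_{h,\hat g}e|,\qquad\lambda=|\rho|+C\eta|\gamma|\sum_jY_j .
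\]
Take $\eta$ so small that $\norm\lambda_1\le1/3$. By Lemma \ref{lem:maps}(a), each map $Z$ occurring here moves points by at most $Mh$, for a constant $M>0$. After decreasing $\eta$, a change of variables also gives $\norm{v\circ Z}_{L^q(U)}\le\frac32\norm v_{L^q(Z(U))}$ for measurable $v$ and $U$.

Let $E_j$ be the $L^q$ norm of $e$ on the $jMh$-neighbourhood of $\K$, with $E_0=\norm e_{L^q(\K)}$, and let $n=\lfloor r/(Mh)\rfloor$. For $0\le j<n$,
\[
E_j\le C\big(\norm R_{L^q(\X)}+\norm{\omega_{h,\hat g}e}_\infty\big)+\tfrac12E_{j+1}.
\]
Iterating this inequality proves the lemma, since $2^{-n}E_n\le C\exp(-c/h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(a)]
Take $k=\min(\kappa,K+1)$ in Lemma \ref{lem:param}. Apply Lemma \ref{lem:local} with $g=f_{net}$ and $\hat g=f_h^K$, whose hypotheses hold for small $h$. By (\ref{eq:imde}), $\norm R_{L^q(\X)}\le\Loss(f_{net})+Ch^{K+1}$. By Lemma \ref{lem:ideal}, $\norm{\omega_{h,\hat g}e}_\infty\le Ch^{k\nu}$. Since $\min(K+1,k\nu)=\min(K+1,\kappa\nu)$, this proves (\ref{eq:up1}). The case $K=p-1$ is (\ref{eq:up2}).
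\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For a stable solver, (\ref{eq:param}) holds with $\omega=0$. Apply Lemma \ref{lem:local} with $g=f_{net}$ and $\hat g=f_h^*$, using the bounds on $f_h^*$ from Theorem \ref{thm:exact}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:order}(b)]
Write $k=\kappa$. We turn a bounded solution of (\ref{eq:root}) on $G_k$ into a perturbation of the field at scale $h^k$. Constants may depend on $\varepsilon$ but not on $h$.

\emph{Step 1: a finitely supported approximate solution.} Let $u$ be a bounded solution on $G_k$, translated so that $u(1)\ne0$. Let $\Lambda\subset G_k$ be the subgroup generated by the stages, with word length $|W|$. It is finitely generated and nilpotent, so its balls grow polynomially \cite{wolf}.

We multiply $u$ by a slowly varying weight, a standard way of comparing $\ell^q$ spaces on such groups (cf.\ \cite{tessera}). For $t>0$ put $v_t(W)=u(W)\exp(-t|W|)$ on $\Lambda$, and $v_t=0$ elsewhere. Then $0\ne v_t\in\ell^1$. Because $\beta\cdot u=0$,
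\[
|(\beta\cdot v_t)(W)|\le(\exp t-1)\sum_i|b_i|\,|v_t(WY_i)| .
\]
Take $t$ small, truncate $v_t$ to a large finite set, and normalize. This gives a finitely supported $v$ with
\begin{equation}\label{eq:v}
\norm v_{\ell^q}=1,\qquad\norm{\beta\cdot v}_{\ell^q}\le\varepsilon/5 .
\end{equation}

\emph{Step 2: separation.} Let $\Sigma\subset G_k$ be the union of $\supp v$ and the sets $(\supp v)Y_i^{-1}$, and fix a scheme for each of its elements. Put $\hat g=f_h^{k\nu}$ and abbreviate $Z_{h,\hat g}$ to $Z$. For small $h$ these maps and their inverses are $2$-Lipschitz, and their derivatives of each order are bounded uniformly in $h$.

Let $Z\ne W$ in $\Sigma$, and let $j\le k$ be the first order at which their weights differ. By (\ref{eq:bseries}),
\[
Z(x)-W(x)=h^j\sum_{|\tau|=j}\frac{\langle Z,\tau\rangle-\langle W,\tau\rangle}{\sigma(\tau)}F_f(\tau)(x)+O(h^{j+1}).
\]
The sum is nonzero at the point $x_0$ of nondegeneracy. Hence there are a ball $U$ with $\overline U\subset\K$ and a constant $c_0>0$ such that, with $\delta=c_0h^k$,
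\begin{equation}\label{eq:apart}
|Z(x)-W(x)|\ge8\delta\qquad(x\in U,\ Z\ne W\text{ in }\Sigma)
\end{equation}
for all small $h$.

\emph{Step 3: packing.} Choose a maximal set $P\subset U$ such that the points $Z(x)$, indexed by $(Z,x)\in\Sigma\times P$, are at mutual distance at least $8\delta$. By (\ref{eq:apart}) and maximality, each $y\in U$ satisfies $|W(y)-Z(x)|<8\delta$ for some $x\in P$ and $Z,W\in\Sigma$. So $U$ is covered by $|\Sigma|^2|P|$ balls of radius $16\delta$, and $|P|\ge c\delta^{-N}$.

Fix a nonzero smooth field $\chi_0$ supported in the unit ball, and set
\[
\chi(y)=\sum_{x\in P}\chi_0\Big(\frac{y-x}\delta\Big),\qquad e=\sum_{Z\in\Sigma}v(Z)\,\chi\circ Z^{-1}.
\]
The map $Z$ sends the ball of radius $\delta$ about $x$ into the ball of radius $2\delta$ about $Z(x)$. These larger balls are disjoint and, for small $h$, lie in $\K$. In particular the bumps in $\chi$ are disjoint, and
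\[
\norm\chi_{L^q}\ge c,\qquad\Lip\chi\le Ch^{-k},\qquad\norm e_\infty\le C,\qquad\norm e_{(\nu)}\le Ch^{-k\nu}.
\]
The Jacobian determinants of the maps $Z$ tend uniformly to $1$. So for small $h$ and any real coefficients $a=(a_Z)_{Z\in\Sigma}$,
\begin{equation}\label{eq:norms}
\tfrac12\norm a_{\ell^q}\norm\chi_{L^q}\le\Big\|\sum_Za_Z\,\chi\circ Z^{-1}\Big\|_{L^q}\le2\norm a_{\ell^q}\norm\chi_{L^q}.
\end{equation}
In particular $\norm e_{L^q(\K)}\ge\frac12\norm\chi_{L^q}\ge c/2$.

\emph{Step 4: the loss.} If $Z=WY_i$ in $G_k$, then (\ref{eq:bseries}) gives $\norm{Z-Y_i\circ W}_\infty=O(h^{k+1})$. Hence $\norm{Z^{-1}\circ Y_i-W^{-1}}_\infty=O(h^{k+1})$. Since $\Lip\chi\le Ch^{-k}$, the identity (\ref{eq:transfer}) now holds up to a uniformly small error:
\[
\beta_{h,\hat g}e=\sum_{W\in\Sigma}(\beta\cdot v)(W)\,\chi\circ W^{-1}+O(h).
\]
By (\ref{eq:v}) and (\ref{eq:norms}),
\[
\norm{\beta_{h,\hat g}e}_{L^q(\X)}\le\big(4\varepsilon/5+O(h)\big)\norm e_{L^q(\K)} .
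\]

Set $g_1=\hat g$ and $g_2=\hat g+\theta h^{k\nu}e$. As $\norm{\hat g}_{(\nu)}\to\norm f_{(\nu)}<m$, a small fixed $\theta>0$ gives $\norm{g_i}_{(\nu)}<m$ for small $h$. Moreover $\norm{g_1-g_2}_{L^q(\K)}\ge\frac12c\theta h^{k\nu}$. By (\ref{eq:imde}), $\Loss(g_1)=O(h^{k\nu+1})$. By (\ref{eq:lin}),
\[
\Loss(g_2)\le\Loss(g_1)+\theta h^{k\nu}\big(\norm{\beta_{h,\hat g}e}_{L^q(\X)}+O(h)\big).
\]
Therefore $\Loss(g_1)+\Loss(g_2)\le(4\varepsilon/5+O(h))\norm{g_1-g_2}_{L^q(\K)}$, which proves the claim for small $h$.
\end{proof}

\section{Proofs of Theorems \ref{thm:index} and \ref{thm:all}}\label{app:index}

\begin{proof}[Proof of Theorem \ref{thm:index}]
(a) Write $\beta=b_jY_j\big(1+\sum_{i\ne j}(b_i/b_j)Y_j^{-1}Y_i\big)$ and sum the Neumann series.

(b) The weight of $\bullet$ is additive under products, and
\[
\langle ZW,[\bullet]\rangle=\langle Z,[\bullet]\rangle+\langle Z,\bullet\rangle\langle W,\bullet\rangle+\langle W,[\bullet]\rangle .
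\]
Hence $Z\mapsto(\langle Z,\bullet\rangle,\langle Z,[\bullet]\rangle-\langle Z,\bullet\rangle^2/2)$ identifies $G_2$ with the additive group $\R^2$ and sends $Y_i$ to $(c_i,d_i)$. Its first component identifies $G_1$ with $\R$.

By Gelfand's theorem, for $k=1,2$ the element $\beta$ is invertible in $\ell^1(G_k)$ exactly when its transform vanishes at no character of the discrete group $\R^k$. These characters form a compact space, in which the exponentials are dense by Kronecker's theorem. So the range of the transform is the closure of the range of $\hat\beta(\cdot,0)$ for $k=1$, and of $\hat\beta$ for $k=2$.

(c) By Kronecker's theorem, the phases $(c_j-c_1)\xi$, $j\ge2$, are dense in the torus. If no weight is dominant, the lengths $|b_j|$ form a closed, possibly degenerate, polygon. Thus $\inf_\xi|\hat\beta(\xi,0)|=0$.

(d) For $S$ equal substeps, $\hat\beta(\xi,0)$ has the factor $\sum_{n=0}^{S-1}\exp(\iu n\xi/S)$, which vanishes at $\xi=2\pi$.

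For a Gauss method put $t_j=c_j-1/2$. By symmetry $\hat\beta(\xi,0)=\exp(\iu\xi/2)B(\xi)$, where $B(\xi)=\sum_jb_j\cos(t_j\xi)$ and $B(0)=1$. For $s=2$, $B$ is a single cosine and has zeros.

For $s\ge3$ the weights are positive, $\sum b_jt_j^2=1/12$ and $\sum b_jt_j^4=1/80$. We use a moment argument for characteristic functions (cf.\ \cite{dreier}). The function $y\mapsto\cos\min(\sqrt y,\pi)$ is convex on $[0,\infty)$ and is at most $\cos\sqrt y$. Put $a=\sqrt{3/20}$. Jensen's inequality with the weights $12b_jt_j^2$ gives $-12B''(\xi)\ge\cos(a\xi)$ for $0\le\xi\le\pi/a$. Integrating twice,
\[
B(\pi/a)\le1-\frac1{6a^2}=-\frac19 .
\]
So $B$ has a real zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $l_0,\dots,l_{2p}$ be the Lagrange polynomials for the points $0,1,\dots,2p$. For $R>0$ put $c_i=iR$ and $b_i=\int_0^1l_i(t/R)\,dt$. This quadrature rule for $[0,1]$ is exact up to degree $2p$. As $R\to\infty$, $b\to(1,0,\dots,0)$. By Theorem \ref{thm:index}(a), any solver with these weights, and possibly further zero weights, has $\norm{\beta^{-1}}_1\le1+\varepsilon$ for large $R$.

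For the explicit solver take an explicit Runge--Kutta method $E$ of order $p$, and set
\[
\Phi_{h,g}(x)=x+h\sum_ib_i\,g\big(E_{c_ih,g}(x)\big).
\]
This is an explicit Runge--Kutta method whose internal stages have weight zero. It has order at least $p$, because $E_{c_ih,g}=\phi_{c_ih,g}+O(h^{p+1})$ and the quadrature has order at least $p$.

For the symplectic solver we use the continuous-stage construction (cf.\ \cite{tang}). Let $Q(t,t')$ be the orthogonal projection in $L^2([0,1]^2)$ of the indicator of $\{t'<t\}$ onto the polynomials of degree at most $p$ in each variable. Then, as polynomial identities,
\[
Q(t,t')+Q(t',t)=1,\qquad\int_0^1Q(t,t')\,t'^{\,n-1}\,dt'=\frac{t^n}n\quad(1\le n\le p).
\]
Put $a_{ij}=b_jQ(c_i,c_j)$. The first identity shows that the method is symplectic. The second, with the exactness of the quadrature, gives $\sum_ja_{ij}c_j^{n-1}=c_i^n/n$ for $1\le n\le p$. These are the simplifying conditions $C(p)$. Together with quadrature order at least $p$ they imply order at least $p$ \cite[Section II.7]{hnw}.
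\end{proof}

\end{document}
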